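\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\fp{\mathbb F_p}
\def\fq{\mathbb F_q}
\def\fqs{\mathbb F_{q^2}}
\def\aut{{\rm Aut}}
\def\gal{{\rm Gal}}
\def\tr{{\rm Tr}}
\def\pgu{{\rm PGU}(3,q)}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{On the number of non-isomorphic maximal function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Galois subfields of the Hermitian function field are the main source of maximal function fields. Their genera have been studied in depth, but much less is known about how many of them there are up to isomorphism.
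For $q=p^n$ with $p$ odd, we prove that the number of isomorphism classes over $\fqs$ is asymptotic to $C_p\,q^{n-2}$ as $n\to\infty$, with an explicit constant $C_p$.
We determine the automorphism group and the isomorphism class of almost all these function fields, and show that a positive proportion of them have genus $(q-1)/2$.
We also classify, and count exactly, all maximal function fields of genus $(q-1)/2$ whose automorphism group has order divisible by $q$.
\end{abstract}
\maketitle

\section{Introduction}

By the Hasse--Weil bound, a function field of genus $g$ over $\fqs$ has at most $q^2+1+2gq$ rational places. It is said to be maximal when it has exactly that many. The basic example is the Hermitian function field $\cH=\fqs(x,y)$, where
$$y^q+y=x^{q+1}.$$
Its automorphism group is $\pgu$, and the fixed field of every subgroup is again maximal. We refer to these fixed fields as the Galois subfields of $\cH$. Much work has gone into listing their genera, see for instance \cite{GSX,AQ,BMXY,MZ}.

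How many maximal function fields are there over $\fqs$, and how many can share a genus? For each of the three largest genera there is only one, see \cite{RS,FGT,AT} and the recent papers \cite{BMN,LG}. For smaller genera the picture is different. Families of pairwise non-isomorphic Galois subfields of $\cH$ were found in genus $q-1$ by Giulietti, Hirschfeld, Korchm\'aros and Torres \cite{GHKT} and by Niemann \cite{N}. In genus $(q-1)/2$, Beelen, Montanucci, Niemann and Quoos \cite{BMNQ} classified the function fields given by
\begin{equation}\label{eq:BMNQ}
y^{m}=x^i(x^2+1),\qquad m=\frac{q+1}{2},\qquad \gcd(i(i+2),m)=1 .
\end{equation}
Each of these families has $O(q)$ members. Related families inside other maximal function fields appear in \cite{BDMZ}.

In this paper we count the isomorphism classes of \emph{all} Galois subfields of $\cH$, for $q=p^n$ odd. Let $N(q)$ be their number, and let $\mathcal G_{2n}$ be the number of subspaces of $\fp^{2n}$. Our main result, Theorem \ref{main}, gives an absolute constant $c$ such that
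$$\left|N(q)-\frac{\mathcal G_{2n}}{q(q-1)}\right|\le p^{0.97n^2+cn}.$$
In particular, for fixed $p$ and $n\to\infty$,
\begin{equation}\label{eq:Cp}
N(q)\sim C_p\,q^{n-2},\qquad C_p=\frac{\sum_{j\in\mathbb Z}p^{-j^2}}{\prod_{i\ge1}(1-p^{-i})}.
\end{equation}
Almost all of these function fields have an elementary abelian automorphism group. A proportion tending to $1/C_p$ of them have genus $(q-1)/2$, the genus studied in \cite{BMNQ}. This limit exceeds $33\%$ for every odd $p$, and it tends to $1$ as $p$ grows.

In that genus we also prove a classification which does not assume a covering by $\cH$. By Theorem \ref{classification}, for $q\ge5$ the number of isomorphism classes of $\fqs$-maximal function fields of genus $(q-1)/2$ whose automorphism group has order divisible by $q$ is exactly
\begin{equation}\label{eq:M}
M(q)=\frac1{q-1}\sum_{d\mid q-1}\varphi(d)\,q^{e(d)},
\end{equation}
where $\varphi$ is Euler's function and
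$$e(d)=|\{\,i\mid 1\le i\le n-1,\ 2p^i\equiv1 \bmod d\,\}|.$$
For example $M(81)=6648$, while the family \eqref{eq:BMNQ} has $20$ classes for $q=81$.

The starting point is that $\cH$ is an elementary abelian extension of degree $q^2$ of a rational function field, defined by polynomials of degree at most two. We show that most intermediate fields remember this rational subfield, which settles the isomorphism problem for them. We then show that the remaining subgroups of $\pgu$ contribute only to the error term.

Several ingredients are classical. The genera of the fixed fields of $p$-subgroups are known from \cite{GSX,AQ,BMXY}, and fibre products of Artin--Schreier curves attached to quadratic forms go back to van der Geer and van der Vlugt \cite{GV}. That a function field can have superpolynomially many subfields was observed by Kani \cite{K}. Our use of the second ramification group follows the ideas of \cite{LM,MR}. Maximal curves without nontrivial automorphisms were recently constructed in \cite{BBTZ}. We do not treat even $q$, and we obtain no upper bound for the number of all maximal function fields over $\fqs$.

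Section 2 collects the facts on ramification and on finite groups that we need. Section 3 introduces the function fields $\cF_S$, and Section 4 computes their automorphism groups. Section 5 contains the isomorphism criterion and the two counting theorems.

\section{Preliminaries and notation}

Throughout, $p$ is an odd prime, $q=p^n$, and $K$ is an algebraic closure of $\fqs$. For a function field $\cF$ over $\fqs$, we write $\aut(\cF)$ for the group of $K$-automorphisms of $K\cF$. If $\cF$ is maximal of genus at least two, all these automorphisms are defined over $\fqs$ \cite[Theorem 3.10]{GSY}. Subspaces and dimensions are over $\fp$ unless stated otherwise. All constants implied by $O(\cdot)$ are absolute.

\subsection{Automorphisms fixing a place}

Let $G$ be a finite group of automorphisms of a function field over $K$, fixing a place $P$ with local parameter $\pi$. For $\sigma\neq1$ put $i(\sigma)=v_P(\sigma(\pi)-\pi)$, and let
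$$G_j=\{1\}\cup\{\sigma\in G\setminus\{1\}\mid i(\sigma)\ge j+1\}.$$
We use the following facts from \cite[Chapter IV, \S\S1--2]{S}.
\begin{enumerate}[(R1)]
\item The $G_j$ are normal in $G$, the group $G_1$ is the unique Sylow $p$-subgroup of $G$, and $G_j/G_{j+1}$ is elementary abelian for $j\ge1$. The different exponent of $P$ over the fixed field of $G$ is $\sum_{\sigma\ne1}i(\sigma)$.
\item If $Z$ is normal in $G$ and $\sigma\notin Z$, then on the fixed field of $Z$ one has $i(\sigma Z)=|Z|^{-1}\sum_{\tau\in Z}i(\sigma\tau)$.
\item The numbers $i(\sigma)$ with $\sigma\in G_1\setminus\{1\}$ are all congruent modulo $p$.
\end{enumerate}

\begin{lemma}\label{transfer}
Let $G$ be a finite group of automorphisms of a function field over $K$, with a Sylow $p$-subgroup $U$ that is abelian and not cyclic. Suppose that some place $P$ is the only fixed place of every nontrivial element of $U$. If $N_G(U)=U$, then $G=U$.
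\end{lemma}

\begin{proof}
By (R1) the stabilizer of $P$ in $G$ normalizes $U$, so it equals $U$. By Burnside's transfer theorem \cite[Theorem 7.4.3]{G}, the group $U$ has a normal complement $R$ in $G$. A group of order prime to $p$ on which a non-cyclic abelian $p$-group acts is generated by the centralizers of the nontrivial elements of that $p$-group \cite[Theorem 6.2.4]{G}. An element of $R$ commuting with a nontrivial element of $U$ fixes $P$, and so lies in $R\cap U=\{1\}$. Hence $R=\{1\}$.
\end{proof}

\subsection{Subgroups of $\pgu$}

The stabilizer in $\aut(\cH)=\pgu$ of the pole of $x$ consists of the maps
$$[a,b,c]\colon (x,y)\mapsto(ax+b,\ a^{q+1}y+ab^qx+c),$$
with $a,b,c\in\fqs$, $a\neq0$ and $c^q+c=b^{q+1}$, see \cite{GSX}. The maps $[1,b,c]$ form a Sylow $p$-subgroup $Q$, with centre $C=\{[1,0,c]\}$. We identify $Q/C$ with $\fqs$ by means of $b$. We identify $C$ with the one-dimensional $\fq$-space $\{c\mid c^q=-c\}$. Up to sign, the commutator map is then
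$$\langle b,b'\rangle=b^qb'-b\,b'^q,$$
a non-degenerate alternating $\fq$-bilinear form $\fqs\times\fqs\to C$.

\begin{lemma}\label{generation}
Every subgroup $G$ of $\pgu$ is generated by one of its Sylow $p$-subgroups together with five further elements.
\end{lemma}

\begin{proof}
Let $\ell\neq p$ be a prime. The preimage in ${\rm SL}(3,K)$ of a finite $\ell$-subgroup of ${\rm PGL}(3,K)$ is nilpotent of order prime to $p$. It therefore consists of monomial matrices in a suitable basis. Its diagonal subgroup is generated by two elements, and its image in the symmetric group $S_3$ is nilpotent, hence cyclic. So every $\ell$-subgroup of $G$ is generated by three elements.

Every finite group is generated by two conjugate solvable subgroups \cite{AG}. Thus $G=\langle R,h\rangle$ with $R$ solvable and $h\in G$. The group $R$ is generated by a Sylow $p$-subgroup and a Hall $p'$-subgroup $R'$. A finite solvable group whose Sylow subgroups are generated by $d$ elements is generated by $d+1$ elements \cite{Ko}. Hence $R'$ is generated by four elements, and the lemma follows.
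\end{proof}

Finally, let $\gb{m}{k}_r$ denote the number of $k$-dimensional $\mathbb F_r$-subspaces of $\mathbb F_r^m$. For $r\ge3$ we have $|{\rm GL}(k,r)|\ge r^{k^2}/2$, and therefore
\begin{equation}\label{eq:subspaces}
\gb{m}{k}_r\le 2r^{k(m-k)},\qquad \sum_{k=0}^m\gb{m}{k}_r\le2(m+1)r^{m^2/4}.
\end{equation}

\section{The function fields $\cF_S$}

Fix $\theta\in\fqs^*$ with $\theta^q=-\theta$, and put $t=x^q-x$ and $z=\theta(2y-x^2)$. Then $\cH=\fqs(x,z)$ and
\begin{equation}\label{eq:model}
x^q-x=t,\qquad z^q-z=\theta t^2 .
\end{equation}
The group $A=\{[1,b,c]\mid b\in\fq\}$ consists of the translations of $(x,z)$ by the vectors of $\fq^2$, and its fixed field is $\fqs(t)$.

For $s=(\alpha,\beta)\in K^2$ put $f_s(t)=\theta\alpha t^2+\beta t$. If $s\in\fq^2$, then by \eqref{eq:model} the function $w_s=\sum_{i=0}^{n-1}(\alpha z+\beta x)^{p^i}$ satisfies
$$w_s^p-w_s=f_s(t).$$
For a subspace $S\subseteq\fq^2$ we define
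$$\cF_S=\fqs(t,\,w_s\mid s\in S),\qquad A_S=\gal(\cH/\cF_S),\qquad E_S=\gal(\cF_S/\fqs(t)).$$
Since $p>2$, the polynomials $f_s$ with $s\in K^2$ are pairwise incongruent modulo $\{h^p-h\mid h\in K(t)\}$. By Artin--Schreier theory, $S\mapsto\cF_S$ is a bijection onto the set of intermediate fields of $\cH/\fqs(t)$, and $|E_S|=|S|$. The same holds after extending the constants to $K$.

The pole of $t$ is totally ramified in $\cF_S$, and no other place ramifies. We denote the place above it by $P_S$. It is the only place fixed by any nontrivial element of $E_S$. We also attach to $S$ the two spaces
$$T_S=\{\alpha\mid(\alpha,\beta)\in S\text{ for some }\beta\},\qquad S_0=S\cap(\{0\}\times\fq).$$

\begin{lemma}\label{genus}
Let $a=\dim T_S$ and $b=\dim S_0$. Then $\cF_S$ has genus
$$\frac{|S|-|S_0|}2=\frac{p^b(p^a-1)}2 .$$
The number of subspaces $S$ with given $a$ and $b$ is $\gb{n}{a}_p\gb{n}{b}_p\,p^{a(n-b)}$.
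\end{lemma}

\begin{proof}
The character of $E_S$ attached to $s\ne0$ has conductor exponent $\deg f_s+1$. By the conductor--discriminant formula,
$$2g-2=-2|S|+2(|S_0|-1)+3(|S|-|S_0|),$$
which gives the genus. The subspaces $S$ with given $T_S$ and $S_0$ correspond to the linear maps $T_S\to(\{0\}\times\fq)/S_0$, which gives the count.
\end{proof}

For $\lambda\in K^*$ and $\nu\in K$, define a linear map of $K^2$ by
$$\gamma_{\lambda,\nu}(\alpha,\beta)=(\lambda^2\alpha,\ \lambda(\beta+\nu\alpha)).$$
The maps with $\lambda,\nu\in\fq$ form a group $\Gamma$ of order $q(q-1)$. We write $\Gamma_S$ for the stabilizer of $S$ in $\Gamma$.

\begin{lemma}\label{affine}
Let $S$ and $S'$ be subspaces of $\fq^2$.
\begin{enumerate}[\rm(i)]
\item If $S'\in\Gamma S$, then $\cF_S$ and $\cF_{S'}$ are isomorphic over $\fqs$.
\item Let $\phi\colon K\cF_S\to K\cF_{S'}$ be a $K$-isomorphism with $\phi(t)=\lambda t+\mu$. Then $S'=\gamma_{\lambda,\nu}S$, where $\nu=2\theta\mu$. If $S$ spans $\fq^2$ over $\fq$, then $\gamma_{\lambda,\nu}\in\Gamma$.
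\end{enumerate}
\end{lemma}

\begin{proof}
With $\nu=2\theta\mu$, the polynomials $f_s(\lambda t+\mu)$ and $f_{\gamma_{\lambda,\nu}(s)}(t)$ differ by a constant. Artin--Schreier theory over $K(t)$ now gives the first claim of (ii). The form $\lambda\nu\alpha+\lambda\beta$ then takes values in $\fq$ on $S$. If $S$ contains an $\fq$-basis of $\fq^2$, this forces $\lambda,\lambda\nu\in\fq$.

For (i), let $S'=\gamma_{\lambda,\nu}S$ with $\lambda,\nu\in\fq$. The element $\mu=\nu/(2\theta)$ satisfies $\mu^q=-\mu$, so $\mu=b^q-b$ for some $b\in\fqs$. An automorphism $[\lambda,b,c]$ of $\cH$ maps $t$ to $\lambda t+\mu$. It therefore maps $K\cF_S$ onto $K\cF_{S'}$, and $\cF_S=\cH\cap K\cF_S$ onto $\cF_{S'}$.
\end{proof}

\section{The automorphism group of $\cF_S$}

We call $S$ \emph{admissible} if
$$\dim T_S>\max\{1,\dim S_0\}.$$
In that case $\cF_S$ has genus at least four, so $\aut(\cF_S)$ is finite. The next result allows us to recover $K(t)$ from $K\cF_S$, up to an automorphism.

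\begin{proposition}\label{sylow}
If $S$ is admissible, then $E_S$ is a Sylow $p$-subgroup of $\aut(\cF_S)$.
\end{proposition}

\begin{proof}
Let $G$ be the stabilizer of $P_S$ in $\aut(\cF_S)$. By Lemma \ref{genus} we can write $K\cF_{S_0}=K(u)$, with the pole of $u$ lying under $P_S$. Put $Z=\gal(K\cF_S/K(u))$. We first show that $Z=G_2$.

Suppose that $Z_2=Z\cap G_2$ is a proper subgroup of $Z$. By (R2), every nontrivial element of $Z/Z_2$ has $i=2$. As only the pole of $u$ ramifies, the Hurwitz genus formula shows that the fixed field of $Z_2$ is rational. But this fixed field is $K\cF_{S'}$ for some $S'$ with $S_0\subsetneq S'\subseteq S$, and it has positive genus by Lemma \ref{genus}. Hence $Z\subseteq G_2$.

Suppose next that $Z\neq G_2$. Since $G_2$ is a $p$-group, $Z$ is normal of index $p$ in some subgroup $Z'$ of $G_2$. By (R2), a generator of $Z'/Z$ has $i\ge3$. On the other hand, it is an automorphism of order $p$ of $K(u)$ fixing the pole of $u$. So it is a translation and has $i=2$. This contradiction shows that $Z=G_2$.

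The Galois group of $K(u)/K(t)$ consists of the translations of $u$ by the elements of a finite subgroup $B\subset K$. Thus $t$ is a polynomial of degree one in $\prod_{b\in B}(u-b)$. After translating $u$, we may assume that $t=\Lambda(u)$ for an additive polynomial $\Lambda$.

Now let $\sigma\in G_1$. It normalizes $Z=G_2$, so it acts on $K(u)$, necessarily as a translation $u\mapsto u+b$. Then $\sigma(t)=t+\Lambda(b)$. By Lemma \ref{affine}, the space $S$ is stable under $\gamma_{1,\nu}$ with $\nu=2\theta\Lambda(b)$. This means that
\begin{equation}\label{eq:unipotent}
\{0\}\times\nu T_S\subseteq S_0 .
\end{equation}
Since $\dim T_S>\dim S_0$, we get $\nu=0$ and $\sigma\in E_S$. Thus $G_1=E_S$.

Finally, if a $p$-subgroup of $\aut(\cF_S)$ contained $E_S$ properly, then so would the normalizer of $E_S$ in it. This normalizer fixes $P_S$ and hence lies in $G_1=E_S$, which is impossible.
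\end{proof}

\begin{theorem}\label{autgroup}
Suppose that $S$ is admissible, that it spans $\fq^2$ over $\fq$, and that $\Gamma_S$ is trivial. Then $\aut(\cF_S)=E_S$.
\end{theorem}

\begin{proof}
An automorphism normalizing $E_S$ preserves $K(t)$ and $P_S$, so it maps $t$ to some $\lambda t+\mu$. By Lemma \ref{affine} we have $\gamma_{\lambda,2\theta\mu}\in\Gamma_S$, whence $\lambda=1$ and $\mu=0$. So $E_S$ is its own normalizer. It is elementary abelian of order at least $p^2$, and the claim follows from Proposition \ref{sylow} and Lemma \ref{transfer}.
\end{proof}

\section{Isomorphism classes}

\begin{theorem}\label{isom}
Let $S$ and $S'$ be admissible, and suppose that $S$ spans $\fq^2$ over $\fq$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\cF_S$ and $\cF_{S'}$ are isomorphic over $\fqs$;
\item $K\cF_S$ and $K\cF_{S'}$ are isomorphic over $K$;
\item $S'\in\Gamma S$.
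\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{affine}, only the implication from (ii) to (iii) needs a proof. Let $\phi$ be an isomorphism. By Proposition \ref{sylow}, both $\phi E_S\phi^{-1}$ and $E_{S'}$ are Sylow $p$-subgroups of $\aut(\cF_{S'})$. After composing $\phi$ with an automorphism, we may assume that they are equal. Then $\phi$ preserves $K(t)$ and maps $P_S$ to $P_{S'}$. Hence $\phi(t)=\lambda t+\mu$, and Lemma \ref{affine} applies.
\end{proof}

\subsection{The case of genus $(q-1)/2$}

By Lemma \ref{genus}, the function field $\cF_S$ has genus $(q-1)/2$ exactly when $S$ is the graph
$$S(L)=\{(\alpha,L(\alpha))\mid\alpha\in\fq\}$$
of an $\fp$-linear map $L\colon\fq\to\fq$. To characterize these function fields we use a theorem of Blokhuis \cite{B}: if a subset of $\fqs$ has $q$ elements, contains $0$ and $1$, and all its differences are squares, then it equals $\fq$.

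\begin{theorem}\label{classification}
Let $q\ge5$. An $\fqs$-maximal function field $\cF$ of genus $(q-1)/2$ has an automorphism group of order divisible by $q$ if and only if it is isomorphic to some $\cF_{S(L)}$. The number of isomorphism classes of such function fields is the number $M(q)$ in \eqref{eq:M}.
\end{theorem}

\begin{proof}
The group $E_{S(L)}$ has order $q$, which gives one implication. For the other, let $G$ be a subgroup of $\aut(\cF)$ of order $q$.

\medskip\noindent
\textbf{Step 1 (ramification).} The number of rational places of $\cF$ is congruent to $1$ modulo $p$, so $G$ fixes one of them, say $P$. Its different exponent over the fixed field of $G$ is at least $2(q-1)$. Since $2g-2=q-3$, the Hurwitz genus formula shows that the fixed field is rational and that the different has degree $3(q-1)$. Another orbit of ramified places would contribute at least $2q(1-1/p)>q-1$. So only $P$ ramifies, and
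$$\sum_{\sigma\neq1}i(\sigma)=3(q-1).$$
If some $i(\sigma)$ were $2$, then (R3) would give $3(q-1)\equiv2(q-1)\bmod p$, which is false. Hence $i(\sigma)=3$ for all $\sigma\ne1$, and $G$ is elementary abelian.

Write the fixed field as $\fqs(t)$, with the pole of $t$ lying under $P$. By (R2), every subextension of degree $p$ has an equation $w^p-w=f(t)$ with $f$ a polynomial of degree two. So $\cF$ is the compositum of the Artin--Schreier extensions defined by a space of polynomials
$$F_\xi(t)=\xi t^2+\ell(\xi)t+m(\xi),\qquad \xi\in T,$$
where $T\subset\fqs$ is a subspace with $q$ elements and $\ell,m\colon T\to\fqs$ are $\fp$-linear.

\medskip\noindent
\textbf{Step 2 (the leading coefficients).} Let $\psi$ be the canonical additive character of $\fqs$, let $\eta$ be the quadratic character, and let $\mathfrak g=\pm q$ be the quadratic Gauss sum. The number of rational places of $\cF$ is
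$$1+\sum_{\xi\in T}\sum_{\tau\in\fqs}\psi(F_\xi(\tau))
=q^2+1+\sum_{\xi\in T\setminus\{0\}}\eta(\xi)\,\mathfrak g\,\psi\Big(m(\xi)-\frac{\ell(\xi)^2}{4\xi}\Big).$$
By maximality, each of the $q-1$ terms in the last sum equals $q$. The values of $\psi$ have odd order, so
\begin{equation}\label{eq:max}
\eta(\xi)\mathfrak g=q\qquad\text{and}\qquad \tr_{\fqs/\fp}\Big(\frac{\ell(\xi)^2}{4\xi}\Big)=\tr_{\fqs/\fp}(m(\xi))
\end{equation}
for all $\xi\in T\setminus\{0\}$. By the theorem of Blokhuis, $T=\xi_0\fq$ for any nonzero $\xi_0\in T$. The same computation for the maximal function field $\cF_{S(0)}$ gives $\eta(\theta)\mathfrak g=q$. Hence $\xi_0/\theta$ is a square, and after rescaling $t$ we have $T=\theta\fq$.

\medskip\noindent
\textbf{Step 3 (the other coefficients).} Write $\ell(\theta\alpha)=\ell_1(\alpha)+\theta\ell_2(\alpha)$, where $\ell_1,\ell_2\colon\fq\to\fq$ are $\fp$-linear. Translating $t$ adds an arbitrary $\fqs$-multiple of $\alpha$ to $\ell(\theta\alpha)$. So we may assume that
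$$\ell_1(\alpha)=\sum_{i=1}^{n-1}a_i\alpha^{p^i},\qquad \ell_2(\alpha)=\sum_{i=1}^{n-1}b_i\alpha^{p^i},$$
with $a_i,b_i\in\fq$. Define $c_{ij}$ by the polynomial identity
$$\Big(\sum_i a_iX_i\Big)\Big(\sum_j b_jX_j\Big)=\sum_{i\le j}c_{ij}X_iX_j.$$
The trace of $\ell(\theta\alpha)^2/(4\theta\alpha)$ to $\fq$ is $\ell_1(\alpha)\ell_2(\alpha)/\alpha$. By \eqref{eq:max}, the function
\begin{equation}\label{eq:linear}
\alpha\longmapsto\tr_{\fq/\fp}\Big(\sum_{1\le i\le j\le n-1}c_{ij}\,\alpha^{p^i+p^j-1}\Big)
\end{equation}
is therefore $\fp$-linear on $\fq$.

In base $p$, the number $p^i+p^j-1$ has the digit $p-1$ in the positions $0,\dots,i-1$, the digit $1$ in position $j$, and zeros elsewhere. Multiplication by $p^k$ modulo $q-1$, with $0\le k<n$, shifts the $n$ digits cyclically. Since $p-1\neq1$, the block of digits $p-1$ then determines $k$ and $i$, and the digit $1$ determines $j$. So the exponents obtained by expanding \eqref{eq:linear} and reducing modulo $q-1$ are pairwise distinct. They lie between $1$ and $q-2$, and none of them is a power of $p$. Hence all $c_{ij}$ vanish, and $\ell_1=0$ or $\ell_2=0$.

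By \eqref{eq:max}, all $m(\xi)$ now have absolute trace zero, so they can be dropped from the equations. If $\ell_2=0$, then $\cF\cong\cF_{S(\ell_1)}$. If $\ell_1=0$, we take $\theta t$ as the new variable. Since $\theta^2\in\fq$, we get $\cF\cong\cF_{S(L)}$ with $L(\alpha)=\ell_2(\theta^2\alpha)$.

\medskip\noindent
\textbf{Step 4 (the count).} Write $L(\alpha)=\sum_{i=0}^{n-1}c_i\alpha^{p^i}$. The map $\gamma_{\lambda,\nu}$ sends $S(L)$ to the graph of $\alpha\mapsto\lambda L(\lambda^{-2}\alpha)+\lambda^{-1}\nu\alpha$. So the $\Gamma$-orbits of graphs correspond to the orbits of $\fq^*$ on the vectors $(c_1,\dots,c_{n-1})\in\fq^{n-1}$ under
$$c_i\mapsto\lambda^{1-2p^i}c_i .$$
For $n=1$ there is a single orbit. For $n\ge2$ all graphs are admissible, and all of them span $\fq^2$ over $\fq$, except those in the orbit corresponding to the zero vector. By Lemma \ref{affine} and Theorem \ref{isom}, the orbits are thus in bijection with the isomorphism classes. An element $\lambda$ of order $d$ fixes $q^{e(d)}$ vectors, so the number of orbits is $M(q)$.
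\end{proof}

\subsection{The number of Galois subfields}

We call a subspace $S$ of $\fq^2$ \emph{generic} if it satisfies the hypotheses of Theorem \ref{autgroup} and $\dim S\le 2n-2$. This property is invariant under $\Gamma$.

\begin{lemma}\label{nongeneric}
At most $p^{3n^2/4+O(n)}$ subspaces of $\fq^2$ are not generic.
\end{lemma}

\begin{proof}
Let $a=\dim T_S$ and $b=\dim S_0$. With $a'=a-n/2$ and $b'=b-n/2$ we have
$$a(n-a)+b(n-b)+a(n-b)=\frac{3n^2}4+\frac n2(a-b)-(a'^2+a'b'+b'^2).$$
By Lemma \ref{genus} and \eqref{eq:subspaces}, at most $p^{3n^2/4+O(n)}$ subspaces have $a\le b$. Any other non-admissible subspace has dimension one. There are $p^{O(n)}$ subspaces of dimension $1$, $2n-1$ or $2n$, and at most $p^{n^2/4+O(n)}$ subspaces contained in an $\fq$-line.

It remains to count the admissible $S$ that are stable under some $\gamma=\gamma_{\lambda,\nu}\neq1$ in $\Gamma$. There are fewer than $q^2$ choices for $\gamma$. By \eqref{eq:unipotent} we have $\lambda\neq1$, so $\gamma$ has the two distinct eigenvalues $\lambda$ and $\lambda^2$. If their minimal polynomials over $\fp$ differ, then $S$ is the sum of its intersections with the two eigenspaces. If they agree, then $\fp[\gamma]$ is a field with $p^e$ elements for some $e\ge2$, and $S$ is an $\mathbb F_{p^e}$-subspace of a space of dimension $2n/e$ over that field. In both cases \eqref{eq:subspaces} leaves at most $p^{n^2/2+O(n)}$ possibilities.
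\end{proof}

Next we deal with the $p$-subgroups that do not come from $A$.

\begin{lemma}\label{nonline}
At most $p^{0.97n^2+O(n)}$ subgroups $U$ of $Q$ have the property that $U$ does not contain $C$ and the image of $U$ in $Q/C=\fqs$ is not contained in an $\fq$-line.
\end{lemma}

\begin{proof}
Let $W=U\cap C$, and let $V$ be the image of $U$ in $\fqs$. Then $\langle V,V\rangle\subseteq W$. We may fix $k=n-\dim W\ge1$ and $v=\dim V$.

There are at most $2p^{k(n-k)}$ choices for $W$. Given $W$ and $V$, the group $U/W$ is a complement of the central subgroup $C/W$ in the preimage of $V$ in $Q/W$. Two complements differ by a homomorphism $V\to C/W$, so there are at most $p^{kv}$ choices for $U$. For given $W$, we bound the number of spaces $V$ in two ways.

\medskip\noindent
\textbf{Case 1 ($k\ge n/5$).} The space $V$ contains an $\fq$-basis $e_1,e_2$ of $\fqs$, for which there are fewer than $q^4$ choices. Then $V$ is contained in
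$$\{b\in\fqs\mid\langle b,e_1\rangle\in W,\ \langle b,e_2\rangle\in W\},$$
which has dimension $2(n-k)$. So there are at most $2q^4p^{v(2n-2k-v)}$ choices for $V$. Up to $O(n)$, the total exponent of $p$ is at most
$$k(n-k)+v(2n-k-v)\le k(n-k)+\frac{(2n-k)^2}4=n^2-\frac{3k^2}4\le0.97n^2 .$$

\medskip\noindent
\textbf{Case 2 ($k<n/5$).} Compose $\langle\cdot,\cdot\rangle$ with a nonzero linear map $C\to\fp$ vanishing on $W$. The result is a non-degenerate alternating $\fp$-bilinear form on $\fqs$, for which $V$ is totally isotropic. Counting ordered bases gives at most
$$\frac{p^{2n}p^{2n-1}\cdots p^{2n-v+1}}{|{\rm GL}(v,p)|}\le2p^{2nv-3v^2/2+v/2}$$
choices for $V$. Up to $O(n)$, the total exponent is at most
$$k(n-k)+v(2n+k)-\frac{3v^2}2\le k(n-k)+\frac{(2n+k)^2}6=\frac{4n^2+10nk-5k^2}6 .$$
The last expression increases with $k$ for $k\le n$. At $k=n/5$ it equals $29n^2/30$, which is less than $0.97n^2$.
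\end{proof}

\begin{theorem}\label{main}
Let $N(q)$ be the number of isomorphism classes of Galois subfields of $\cH$, either over $\fqs$ or over $K$. There is an absolute constant $c$ such that, for every odd prime power $q=p^n$,
$$\left|N(q)-\frac{\mathcal G_{2n}}{q(q-1)}\right|\le p^{0.97n^2+cn}.$$
All but at most $p^{0.97n^2+cn}$ of the classes are represented by a function field $\cF_S$ with $S$ generic.
\end{theorem}

\begin{proof}
The group $\Gamma$ acts freely on the generic subspaces. By Theorem \ref{isom}, the number of isomorphism classes of the corresponding $\cF_S$, in either sense, is the number of generic subspaces divided by $q(q-1)$. By Lemma \ref{nongeneric}, this differs from $\mathcal G_{2n}/(q(q-1))$ by at most $p^{3n^2/4+O(n)}$. So it suffices to prove the last claim of the theorem.

Call a $p$-subgroup of $\pgu$ \emph{exceptional} if it is conjugate to a group as in Lemma \ref{nonline}, or to $A_S$ with $S$ not generic. Since $|\pgu|<q^8$, Lemmas \ref{nongeneric} and \ref{nonline} show that there are at most $p^{0.97n^2+O(n)}$ exceptional groups. By Lemma \ref{generation}, the number of subgroups of $\pgu$ whose Sylow $p$-subgroups are exceptional is at most $q^{40}$ times as large. So it is again at most $p^{0.97n^2+O(n)}$.

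Now let $G$ be a subgroup with a non-exceptional Sylow $p$-subgroup $U$. After conjugation we may assume that $U\subseteq Q$. If $U$ contains $C$, then the fixed field of $G$ lies in $\fqs(x)$ and is rational. All such groups together give a single isomorphism class.

Otherwise the image of $U$ in $Q/C$ lies in an $\fq$-line. After conjugating by a suitable $[a,0,0]$, we may assume that $U\subseteq A$. Then $U=A_S$ for some $S$, and $S$ is generic. The group $N_G(U)/U$ has order prime to $p$ and acts faithfully on $\cF_S$. By Theorem \ref{autgroup}, $\aut(\cF_S)$ is a $p$-group, so $N_G(U)=U$. Moreover, $U$ is elementary abelian of order $p^{2n-\dim S}\ge p^2$, and its nontrivial elements fix only the pole of $x$. Lemma \ref{transfer} gives $G=U$. Hence the fixed field of $G$ is $\cF_S$ with $S$ generic.
\end{proof}

We can now describe a typical Galois subfield. Put $\Pi_j=\prod_{i=1}^j(1-p^{-i})$.

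\begin{corollary}\label{typical}
Fix an odd prime $p$ and let $n\to\infty$. Then $N(q)\sim C_p\,q^{n-2}$, with $C_p$ as in \eqref{eq:Cp}. Among the isomorphism classes of Galois subfields of $\cH$:
\begin{enumerate}[\rm(i)]
\item the proportion whose automorphism group is an elementary abelian $p$-group tends to $1$;
\item for fixed $i,j\ge0$, the proportion having genus $p^j(p^{n-i}-1)/2$ tends to
$$\frac{p^{-(i^2-ij+j^2)}}{C_p\,\Pi_i\,\Pi_j}.$$
\end{enumerate}
In particular, the proportion having genus $(q-1)/2$ tends to $1/C_p$.
\end{corollary}

\begin{proof}
We have
$$\mathcal G_{2n}=\sum_{j=-n}^n\gb{2n}{n+j}_p=p^{n^2}\sum_{j=-n}^np^{-j^2}\frac{\Pi_{2n}}{\Pi_{n+j}\Pi_{n-j}},$$
so $\mathcal G_{2n}\sim C_p\,q^n$ by dominated convergence. The asymptotic formula and (i) now follow from Theorems \ref{main} and \ref{autgroup}. By Lemma \ref{genus}, a positive genus determines $\dim T_S$ and $\dim S_0$. The number of subspaces giving the genus in (ii) is therefore
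$$\gb{n}{n-i}_p\gb{n}{j}_p\,p^{(n-i)(n-j)}\sim\frac{q^n\,p^{-(i^2-ij+j^2)}}{\Pi_i\Pi_j}.$$
Together with Lemma \ref{nongeneric} and Theorem \ref{main}, this gives (ii).
\end{proof}

We end with a question that these results leave open.

\begin{question}
Fix an odd prime $p$. Is the number of isomorphism classes of all $\fqs$-maximal function fields also asymptotic to $C_p\,q^{n-2}$ as $n\to\infty$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AQ} M. Abd\'on and L. Quoos, On the genera of subfields of the Hermitian function field, \emph{Finite Fields Appl.} 10 (2004).

\bibitem{AT} M. Abd\'on and F. Torres, On maximal curves in characteristic two, \emph{Manuscripta Math.} 99 (1999).

\bibitem{AG} M. Aschbacher and R. Guralnick, Solvable generation of groups and Sylow subgroups of the lower central series, \emph{J. Algebra} 77 (1982).

\bibitem{BBTZ} D. Bartoli, H. Borges, M. Timpanella and G. Zini, Maximal curves with trivial automorphism group, arXiv:2610.35788.

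\bibitem{BMXY} A. Bassa, L. Ma, C. Xing and S. L. Yeo, Towards a characterization of subfields of the Deligne--Lusztig function fields, \emph{J. Combin. Theory Ser. A} 120 (2013).

\bibitem{BDMZ} P. Beelen, T. Drue, M. Montanucci and G. Zini, Non-isomorphic subfields of the BM and GGS maximal function fields, arXiv:2506.20210.

\bibitem{BMN} P. Beelen, M. Montanucci and J. Niemann, Uniqueness of the maximal function field with the third largest genus in characteristic $3$, arXiv:2610.35241.

\bibitem{BMNQ} P. Beelen, M. Montanucci, J. T. Niemann and L. Quoos, Some families of non-isomorphic maximal function fields, arXiv:2404.14179.

\bibitem{B} A. Blokhuis, On subsets of $GF(q^2)$ with square differences, \emph{Indag. Math.} 46 (1984).

\bibitem{FGT} R. Fuhrmann, A. Garcia and F. Torres, On maximal curves, \emph{J. Number Theory} 67 (1997).

\bibitem{GSX} A. Garcia, H. Stichtenoth and C. Xing, On subfields of the Hermitian function field, \emph{Compositio Math.} 120 (2000).

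\bibitem{GV} G. van der Geer and M. van der Vlugt, Fibre products of Artin--Schreier curves and generalized Hamming weights of codes, \emph{J. Combin. Theory Ser. A} 70 (1995).

\bibitem{GHKT} M. Giulietti, J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, Curves covered by the Hermitian curve, \emph{Finite Fields Appl.} 12 (2006).

\bibitem{G} D. Gorenstein, \emph{Finite Groups}, second edition, Chelsea, 1980.

\bibitem{GSY} B. Gunby, A. Smith and A. Yuan, Irreducible canonical representations in positive characteristic, \emph{Res. Number Theory} 1 (2015).

\bibitem{K} E. Kani, Bounds on the number of non-rational subfields of a function field, \emph{Invent. Math.} 85 (1986).

\bibitem{Ko} L. G. Kov\'acs, On finite soluble groups, \emph{Math. Z.} 103 (1968).

\bibitem{LM} C. Lehr and M. Matignon, Automorphism groups for $p$-cyclic covers of the affine line, \emph{Compositio Math.} 141 (2005).

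\bibitem{MR} M. Matignon and M. Rocher, Smooth curves having a large automorphism $p$-group in characteristic $p>0$, \emph{Algebra Number Theory} 2 (2008).

\bibitem{LG} Maximal curves of large genus or with many automorphisms, preprint, arXiv:2612.22937.

\bibitem{MZ} M. Montanucci and G. Zini, The complete list of genera of quotients of the $\fqs$-maximal Hermitian curve for $q\equiv1\pmod 4$, \emph{J. Algebra} 550 (2020).

\bibitem{N} J. Niemann, Non-isomorphic maximal function fields of genus $q-1$, arXiv:2412.04952.

\bibitem{RS} H.-G. R\"uck and H. Stichtenoth, A characterization of Hermitian function fields over finite fields, \emph{J. Reine Angew. Math.} 457 (1994).

\bibitem{S} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\end{thebibliography}

\end{document}
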